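\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}

\title{Harnack inequality, principal Floquet bundles and principal eigenfunctions for time dependent nonlocal dispersal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We prove that a linear nonlocal dispersal equation with arbitrary time dependence, and its Fisher-KPP counterpart, satisfy a parabolic Harnack inequality if and only if a certain spectral gap is positive. On $\R^N$ the gap is positive for every bounded coefficient with $D_x^2a\ge -M$ when $M<M^*$, and this is false when $M>M^*$. Here $M^*=\infty$ in dimensions one and two, and $M^*$ is an explicit finite constant determined by the kernel in higher dimensions. On bounded domains and in periodic habitats, positivity of the same gap is equivalent to the existence of an exponentially separated principal Floquet bundle. For almost periodic coefficients we deduce a necessary and sufficient condition for the existence of a principal eigenfunction, which answers a question of Onyido and Shen in these habitats. We also show that the existence of the Floquet bundle can depend on the arithmetic of the frequencies.

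\section{Introduction}

We study positive solutions of the linear nonlocal dispersal equation
\begin{equation}\label{lin}
\partial_tu=\int_D\kappa(y-x)u(t,y)\,dy+a(t,x)u,\qquad x\in\bar D,
\end{equation}
and of the Fisher-KPP equation
\begin{equation}\label{kpp}
\partial_tu=\int_D\kappa(y-x)u(t,y)\,dy+uf(t,x,u),\qquad x\in\bar D.
\end{equation}
The habitat $D$ is $\R^N$, a bounded domain in $\R^N$, or a flat torus. The last two are called \emph{compact habitats}. The torus stands for spatially periodic coefficients and solutions, and there $\kappa$ is replaced by its periodization. Our standing assumptions are the following.

\medskip
\noindent{\bf (H1)} $\kappa$ is continuous, $\kappa(0)>0$, and $0\le\kappa(z)\le Ce^{-c|z|}$ for some $c,C>0$. If $D=\R^N$, then also
\begin{equation}\label{ker}
|\kappa(z+h)-\kappa(z)|\le C|h|\int_{|y-z|<2}\kappa(y)\,dy\qquad\forall\, z\in\R^N,\ |h|\le1 .
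\end{equation}

\noindent{\bf (H2)} $a$ is bounded and uniformly continuous on $\R\times\bar D$.

\medskip
\noindent{\bf (H3)} $f(t,x,0)=a(t,x)$ and $f$ is nonincreasing in $u\ge0$. For each $K>0$, $f$ is uniformly continuous on $\R\times\bar D\times[0,K]$ and uniformly Lipschitz in $u$ there.

\medskip
Condition \eqref{ker} holds for all compactly supported Lipschitz kernels, for Gaussians, and for $e^{-|z|}$. We do not normalize $\int\kappa$. By \emph{dispersal rate $d$} we mean that $\kappa$ is replaced by $d\kappa$ while $a$ is kept fixed. The loss terms in the usual models of Dirichlet and Neumann type are absorbed in $a$.

When the integral operator is replaced by the Laplacian, the basic fact about positive solutions is the parabolic Harnack inequality \cite{Mo}. On a bounded domain there is also a principal Floquet bundle: up to a constant factor there is exactly one positive entire solution, and it attracts the shape of every positive solution exponentially fast \cite{HPS,MS,PT}. This holds for arbitrary time dependence, and it takes the place of the principal eigenfunction outside the periodic case.

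Equation \eqref{lin} has no smoothing effect, and a continuous principal eigenfunction may fail to exist even when $a=a(x)$. Criteria for its existence are known when $a$ is independent of $t$ or periodic in $t$ \cite{Co1,RS,SZ,SVo}. Harnack inequalities are known for stationary equations \cite{Co2}, including one-dimensional ones with a nonvanishing drift \cite{CH,TZ}. For non-periodic time dependence, the existing theory \cite{HSV,OS1,SVi} concerns growth rates. In particular, Onyido and Shen \cite{OS1} studied Lyapunov exponents and generalized principal eigenvalues for almost periodic $a$, and applied them to \eqref{kpp} in \cite{OS2}. They asked under what condition a positive eigenfunction exists \cite[Section 1.3, item 5]{OS1}. To our knowledge, neither a Harnack inequality uniform in time nor a Floquet bundle has been available for \eqref{lin} with general time dependence.

We show that the Harnack inequality and the Floquet bundle are governed by a single number, and we determine sharp conditions under which this number is positive. Subsection 1.1 contains the definitions, subsection 1.2 the results, and subsection 1.3 some comments on them.

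\subsection{Notations and definitions}

Let $X$ and $\X$ be the spaces of bounded uniformly continuous functions on $\bar D$ and on $\R\times\bar D$, with the sup norm. Put
\[
\K u(x)=\int_D\kappa(y-x)u(y)\,dy,\qquad B_R(x)=\{y\in D:|y-x|<R\},\qquad B(x)=B_1(x).
\]
A \emph{solution} is a continuous function $u$ for which $\K u$ is finite and continuous and the equation holds pointwise. No growth condition is imposed on nonnegative solutions of \eqref{lin}. A solution is \emph{entire} if it is defined for all $t\in\R$. We write $\Phi(t,s)$ for the solution operator of \eqref{lin} on $X$; it also acts on bounded Borel functions. Set
\[
E(t,s,x)=\exp\int_s^ta(\tau,x)\,d\tau,\qquad G(t,s,x)=\int_{B(x)}\big(\Phi(t,s)1_{B(x)}\big)(y)\,dy,
\]
and, for a given solution $u$, set $m(t,x)=\int_{B(x)}u(t,y)\,dy$.

\begin{definition}
The \emph{gap} of \eqref{lin} is
\[
\gamma(a)=\liminf_{t-s\to\infty}\ \inf_{x\in\bar D}\ \frac1{t-s}\ln\frac{G(t,s,x)}{E(t,s,x)} .
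\]
\end{definition}

The gap compares the growth of a population that starts and ends near $x$ with the growth of one that never leaves $x$. Since $G(t,s,x)\ge\int_{B(x)}E(t,s,y)\,dy$, (H2) gives $\gamma(a)\ge0$.

\begin{definition}
A class of nonnegative solutions has the \emph{Harnack property} if there are $C,\delta>0$ such that
\begin{equation}\label{HI}
u(t,x)\le C\Big(1+e^{-\delta(t-s)}\frac{u(s,x)}{m(s,x)}\Big)\inf_{B(x)}u(t+1,\cdot)
\end{equation}
whenever $s\le t$, $u$ is a solution on $[s,t+1]$ in the class, $x\in\bar D$, and $m(s,x)>0$.
\end{definition}

\begin{definition}
On a compact habitat, \eqref{lin} has \emph{exponential separation} if there are a positive entire solution $\phi$, positive linear functionals $\ell_s$ on $X$, and $C,\beta>0$ such that
\begin{equation}\label{ES}
\|\Phi(t,s)u_0-\ell_s(u_0)\phi(t)\|\le Ce^{-\beta(t-s)}\frac{\|\phi(t)\|}{\|\phi(s)\|}\|u_0\|\qquad\forall\,t\ge s,\ u_0\in X.
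\end{equation}
The family of lines $\R\phi(t)$ is then the \emph{principal Floquet bundle}.
\end{definition}

We call $a$ \emph{almost periodic} if it is almost periodic in $t$ uniformly in $x$. In that case
\[
\hat a(x)=\lim_{T\to\infty}\frac1T\int_0^Ta(t,x)\,dt,\qquad
\lambda_{PL}(a)=\lim_{t-s\to\infty}\frac{\ln\|\Phi(t,s)\|}{t-s}
\]
exist, the latter by \cite[Theorem 1.1]{OS1}. On a compact habitat we shall see that
\begin{equation}\label{apgap}
\gamma(a)=\lambda_{PL}(a)-\max\hat a .
\end{equation}

\begin{definition}
A \emph{principal eigenfunction} is a function $\phi\in\X$ such that $\inf_t\phi(t,\cdot)$ is nonnegative and not identically zero, and $-\partial_t\phi+\K\phi+a\phi=\lambda\phi$ on $\R\times\bar D$ for some $\lambda\in\R$.
\end{definition}

\subsection{Main results}

In the first three theorems the dependence on time is arbitrary. The first characterizes the Harnack property.

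\begin{theorem}[Harnack inequality]\label{T1}
The following are equivalent.
\begin{itemize}
\item[(1)] $\gamma(a)>0$.
\item[(2)] The nonnegative solutions of \eqref{lin} have the Harnack property.
\item[(3)] For each $K>0$, the solutions of \eqref{kpp} with $0\le u\le K$ have the Harnack property.
\end{itemize}
If they hold, then every positive entire solution in these classes satisfies
\begin{equation}\label{HE}
u(t,x)\le C\inf_{B(x)}u(t+1,\cdot)\qquad\forall\,t\in\R,\ x\in\bar D .
\end{equation}
If moreover $D=\R^N$ and $a$ (respectively $f$, for $0\le u\le K$) is uniformly Lipschitz in $x$, then such solutions are locally Lipschitz in $x$, and $|\nabla u(t,x)|\le Cu(t+1,x)$ for a.e.\ $x$.
\end{theorem}

The second theorem determines when the gap is positive for a whole class of media. Let $\mathcal A_M$ be the set of $a\in\X$ such that $a(t,x)+\frac M2|x|^2$ is convex in $x$ for every $t$. For $N\ge3$, the operator $\mathcal T=|x|^{-1}\K|x|^{-1}$ is compact on $L^2(\R^N)$ and has positive spectral radius $r(\mathcal T)$. Put
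\[
M^*=\infty\quad\text{if }N\le2,\qquad M^*=2r(\mathcal T)\quad\text{if }N\ge3.
\]

\begin{theorem}[Sharp regularity threshold]\label{T2}
Let $D=\R^N$.
\begin{itemize}
\item[(1)] If $0<M<M^*$, then $\inf_{a\in\mathcal A_M}\gamma(a)>0$.
\item[(2)] If $M>M^*$, then there is a smooth time independent $a\in\mathcal A_M$ with $\gamma(a)=0$. For this $a$, the solution of \eqref{lin} with $u(0,x)=(1-|x|)^+$ satisfies $u(t,0)\ge1$ for all $t\ge0$, while $m(t,0)\to0$.
\item[(3)] Let $\omega$ be continuous, even, positive away from $0$, and such that $\int_{|h|<1}dh/\omega(h)=\infty$. If
\[
a(t,x+h)+a(t,x-h)-2a(t,x)\ge-2\omega(h)\qquad\forall\,t,\,x,\ |h|<1,
\]
then $\gamma(a)>0$.
\end{itemize}
Parts (1) and (3) also hold on a torus. On a bounded interval, $\gamma(a)>0$ whenever $a$ is uniformly Lipschitz in $x$.
\end{theorem}

The third theorem is the Floquet theory.

\begin{theorem}[Principal Floquet bundle]\label{T3}
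On a compact habitat the following are equivalent.
\begin{itemize}
\item[(1)] $\gamma(a)>0$.
\item[(2)] Equation \eqref{lin} has a positive entire solution $\phi$ with $\sup_t\big(\max\phi(t)/\min\phi(t)\big)<\infty$.
\item[(3)] Equation \eqref{lin} has exponential separation.
\end{itemize}
If they hold, then every positive entire solution is a multiple of $\phi$. The set of such $a$ is open in $\X$, and on this set
\[
p(t)=\frac{\phi(t)}{\int_D\phi(t)},\qquad \mu(t)=\frac d{dt}\ln\int_D\phi(t)
\]
depend real analytically on $a$, in the sup norms over $t\in\R$.
\end{theorem}

The fourth theorem concerns the question of Onyido and Shen.

\begin{theorem}[Principal eigenfunctions]\label{T4}
Let $D$ be a compact habitat and let $a$ be almost periodic.
\begin{itemize}
\item[(1)] A principal eigenfunction exists if and only if
\begin{equation}\label{crit}
\lambda_{PL}(a)>\max\hat a\qquad\text{and}\qquad\sup_{t\ge0}\big|\ln\|\Phi(t,0)\|-\lambda_{PL}(a)t\big|<\infty .
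\end{equation}
It is then unique up to a constant factor, bounded away from zero, and almost periodic with frequency module contained in that of $a$. Its eigenvalue is $\lambda_{PL}(a)$.
\item[(2)] The first condition in \eqref{crit} holds at every dispersal rate if
\begin{equation}\label{int}
\int_D\frac{dx}{\max\hat a-\hat a(x)}=\infty .
\end{equation}
\item[(3)] Let $a(t,x)=V(\nu t,x)$, where $V\in C^\infty(\R^n/\Z^n,X)$ and $|k\cdot\nu|\ge c|k|^{-\tau}$ for some $c,\tau>0$ and all $k\in\Z^n\setminus\{0\}$. Then a principal eigenfunction exists if and only if $\lambda_{PL}(a)>\max\hat a$. It exists at every dispersal rate if and only if \eqref{int} holds.
\item[(4)] Let $\mathcal M$ be a dense subgroup of $\R$. In the Banach space of almost periodic $a$ with frequencies in $\mathcal M$, exponential separation holds on an open dense set, but a principal eigenfunction exists only on a meager set.
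\end{itemize}
\end{theorem}

For general almost periodic $a$, time variation alone can open the gap, even when \eqref{int} fails. The last theorem locates the amount of variation that is needed. We write $\langle\cdot\rangle$ for the mean value in $s$.

\begin{theorem}[Effect of time variation on the gap]\label{T5}
Let $D$ be a compact habitat, $N\ge3$, and let $a$ be almost periodic. Suppose that $\hat a$ attains its maximum only at $x_0\in D$, that $\nabla_xa$ and $D_x^2a$ are bounded and uniformly continuous for $t\in\R$ and $x$ near $x_0$, and that $D^2\hat a(x_0)$ is negative definite. Put $S(s,T)=\int_s^{s+T}\nabla_xa(t,x_0)\,dt$.
\begin{itemize}
\item[(1)] If $\sup_s|S(s,T)|^2=o(T\ln T)$ as $T\to\infty$, then $\gamma(a)=0$ at all small dispersal rates.
\item[(2)] If $\limsup_{T\to\infty}\langle|S(\cdot,T)|^2\rangle/(T\ln T)=\infty$, then $\gamma(a)>0$ at every dispersal rate.
\end{itemize}
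\end{theorem}

\begin{corollary}[An arithmetic transition]\label{C1}
Let $D=\R^N/2\pi\Z^N$ with $N\ge3$, let $\sigma>0$, let $\alpha$ be irrational, and put $\nu_k=k_1+\alpha k_2$,
\[
a(t,x)=\sum_{j=1}^N\cos x_j+\sin x_1\sum_{k\in\Z^2\setminus\{0\}}e^{-\sigma|k|}e^{i\nu_kt},\qquad
\beta(\alpha)=\limsup_{|k|\to\infty}\frac{-\ln|\nu_k|}{|k|}.
\]
If $\beta(\alpha)>2\sigma$, then exponential separation holds at every dispersal rate. If $\beta(\alpha)<2\sigma$, then it fails at all small rates.
\end{corollary}

\subsection{Remarks}

\begin{itemize}
\item[1.] A term involving the initial datum is unavoidable in \eqref{HI}, since $u(t,x)\ge E(t,s,x)u(s,x)$ however narrow a spike $u(s,\cdot)$ has at $x$. Theorem \ref{T1} says that the equation smooths in infinite time when the gap is positive. For example, suppose that $N\le2$ and that $f$ has bounded first and second derivatives in $x$. Then the positive entire solutions of \eqref{kpp} bounded by $K$ are uniformly Lipschitz, however large the reaction is compared with the dispersal. For $a\in\mathcal A_M$ with $M<M^*$, the proofs give constants in \eqref{HI} for \eqref{lin} that depend only on $\kappa$, $M$ and $\|a\|$.

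\item[2.] The Fourier transform turns $\mathcal T$ into $(-\Delta)^{-1/2}\hat\kappa\,(-\Delta)^{-1/2}$. For even $\kappa$, the condition $M<M^*$ therefore says that the Schr\"odinger operator $-\frac M2\Delta-\hat\kappa$ has a bound state. The role of dimension two is the classical one for weakly coupled bound states \cite{Si}. For $N=3$ and $\kappa=e^{-|z|}/8\pi$ we have $\hat\kappa=(1+|\xi|^2)^{-2}$, and the positive function $U=(1+|\xi|^2)^{-1/2}$ solves $-\Delta U=3\hat\kappa U$. Hence $M^*=2/3$. This duality is known for time independent operators; see \cite{BPZ,KMV}. The point of Theorem \ref{T2} is that no time dependent medium in $\mathcal A_M$ has a lower threshold than the static paraboloid.

\item[3.] For time periodic $a$, the second condition in \eqref{crit} follows from the first, and Theorem \ref{T4}(1) reduces to the known criterion \cite{RS,SVo}. For time independent $a$, condition \eqref{int} is due to Coville \cite{Co1}; see also \cite{SZ}. When a principal eigenfunction exists, its eigenvalue equals both generalized principal eigenvalues of \cite{OS1}, by \cite[Theorem 1.2]{OS1}.

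\item[4.] Several tools are classical. The functional $J$ in Section 2 comes from Donsker and Varadhan \cite{DV}, and convexity was used in \cite{HSV} to compare $a$ with $\hat a$. The contraction in Section 5 is Doeblin's argument, and the analytic dependence is in the spirit of Ruelle \cite{Ru}. Theorem \ref{T5} was suggested by the renewal structure of pinning models \cite{Gi} and by Luck's criterion \cite{Lu}.

\item[5.] We do not settle the borderline case $M=M^*$. We also do not treat the existence of principal eigenfunctions on $\R^N$ when $a$ is not periodic in $x$.
\end{itemize}

Section 2 collects three lemmas. Theorems \ref{T1}--\ref{T5} are proved in Sections 3--7, in that order.

\section{Preliminary}

Below, $c$ and $C$ are positive constants that may change from line to line. They do not depend on the solution, the times, or the points under consideration. For each $r>0$, the measure $|B_r(x)|$ is bounded below uniformly in $x\in\bar D$, by compactness or by translation invariance.

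Solutions of \eqref{lin} satisfy Duhamel's formula
\begin{equation}\label{Du}
u(t,x)=E(t,s,x)u(s,x)+\int_s^tE(t,\tau,x)\K u(\tau,x)\,d\tau .
\end{equation}
Iterating it shows that $u(t)\ge\Phi(t,s)u_0$ whenever $u\ge0$ and $u_0$ is a bounded Borel function with $0\le u_0\le u(s)$. We also use the usual comparison principle for bounded sub- and super-solutions. A solution of \eqref{kpp} with $0\le u\le K$ solves a linear equation with the bounded coefficient $f(t,x,u(t,x))$. So the first lemma applies to both equations, and also to $\Phi(\cdot,s)1_{B(x)}$.

\begin{lemma}\label{L1}
Let $u\ge0$ solve $u_t=\K u+b(t,x)u$ with $|b|\le A$. Then:
\begin{itemize}
\item[(1)] $u(t',x)\ge e^{-A(t'-t)}u(t,x)$ for $t'\ge t$.
\item[(2)] For each $R>0$, $u(t',x)\ge c_R\int_{B_R(x)}u(t,y)\,dy$ for $\frac14\le t'-t\le1$.
\item[(3)] $\K u(t,x)\le Cm(t+\frac12,x)$. If $D=\R^N$ and $|x-y|\le1$, then also
\[
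|\K u(t,x)-\K u(t,y)|\le C|x-y|\,m(t+\tfrac12,x).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Iterating the integral form of $u_t\ge\K u-Au$ gives
\begin{equation}\label{series}
u(t+\sigma)\ge e^{-A\sigma}\sum_{n\ge0}\frac{\sigma^n}{n!}\K^nu(t),\qquad\sigma\ge0 .
\end{equation}
This implies (1). The kernel of $\sum_{n\ge1}4^{-n}\K^n/n!$ is continuous. It is positive on $\bar D\times\bar D$, because $\kappa(0)>0$ and $D$ is connected. By compactness or translation invariance, it is bounded below on $\{|x-y|\le R\}$. This gives (2).

On a compact habitat, $\K u\le C\int_Du$, and (3) follows from (2). Let $D=\R^N$. Averaging \eqref{ker} over $h$ gives $\kappa(z)\le C\int_{B_2(z)}\kappa$. By this and \eqref{ker}, both $\K u(t,x)$ and $|\K u(t,x)-\K u(t,y)|/|x-y|$ are at most $C\int_{B_2(x)}\K u(t)$. By \eqref{series} and then (2),
\[
\int_{B_2(x)}\K u(t)\le C\int_{B_2(x)}u(t+\tfrac14)\le Cm(t+\tfrac12,x).\qedhere
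\]
\end{proof}

On a compact habitat the gap has a simpler expression.

\begin{lemma}\label{L2}
On a compact habitat,
\begin{equation}\label{gap0}
\gamma(a)=\liminf_{t-s\to\infty}\frac1{t-s}\ln\frac{\|\Phi(t,s)\|}{\max_xE(t,s,x)} .
\end{equation}
If $a$ is almost periodic, then \eqref{apgap} holds.
\end{lemma}

\begin{proof}
The inequality $\le$ follows from $G\le|D|\,\|\Phi\|$. For the converse, let $u=\Phi(\cdot,s)1$ and $n(\tau)=\int_Du(\tau)$, so that $\|\Phi(t,s)\|=\max u(t)$. For $s\le\tau\le t$, Lemma \ref{L1}(2) gives
\[
u(t+1,y)\ge E(t+1,\tau+1,y)u(\tau+1,y)\ge cE(t,\tau,y)n(\tau).
\]
Given $\epsilon>0$, integrate over a small ball about $x$ on which $|a(\cdot,y)-a(\cdot,x)|\le\epsilon$. This yields $E(t,\tau,x)n(\tau)\le C_\epsilon e^{\epsilon(t-\tau)}n(t+1)$. Since $\K u\le Cn$ and $n(s)=|D|$, formula \eqref{Du} gives
\[
\|\Phi(t,s)\|\le C_\epsilon(1+t-s)e^{\epsilon(t-s)}n(t+1).
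\]
Two more applications of Lemma \ref{L1}(2) give $G(t+2,s-1,x)\ge c\,n(t+1)$ for every $x$. This proves \eqref{gap0}.

Let $a$ be almost periodic. We recall why the limit $\lambda_{PL}(a)$ exists under our hypotheses. By comparison, $q(s,T)=\ln\|\Phi(s+T,s)\|$ is Lipschitz in $s$ uniformly in $T$, and it changes by at most $\epsilon T$ when $s$ is shifted by an $\epsilon$-almost period. Hence $\sup_sq-\inf_sq=o(T)$. As $\sup_sq(s,T)$ is subadditive in $T$, the quotient $q(s,T)/T$ converges uniformly in $s$. The averages of $a$ over $[s,s+T]$ converge to $\hat a$ uniformly in $(s,x)$. So \eqref{gap0} becomes \eqref{apgap}.
\end{proof}

Lower bounds for the gap will come from averaging $\ln u$. For a bounded probability density $\rho$ on $D$ with bounded support, let
\[
J(\rho)=\inf_v\int_D\rho\,\frac{\K v}{v}.
\]
The infimum is over bounded Borel functions $v\ge0$ that are bounded away from zero on the support of $\rho$. If $u$ solves \eqref{lin} and $u(t)$ is such a function, then
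\begin{equation}\label{ent}
\frac d{dt}\int_D\rho\ln u(t)\ge J(\rho)+\int_D\rho\,a(t,\cdot).
\end{equation}

\begin{lemma}\label{L3}
\begin{itemize}
\item[(1)] Let $R,\gamma_0>0$. Suppose that for each $x\in\bar D$ there is a probability density $\rho_x\le R$, supported in $B_R(x)$, with
\[
J(\rho_x)+\int_D\rho_x\,a(t,\cdot)\ge a(t,x)+\gamma_0\qquad\forall\,t\in\R .
\]
Then $G(t,s,x)\ge ce^{\gamma_0(t-s)}E(t,s,x)$ for $t\ge s$. In particular $\gamma(a)\ge\gamma_0$.
\item[(2)] Let $U\subset D$ be bounded, with $\kappa(y-x)\ge\kappa_0>0$ for $x,y\in U$. Let $\omega\ge0$ be bounded and measurable on $U$, with $\int_U1/\omega=\infty$. Then for small $\epsilon>0$, the probability density $\rho$ proportional to $(\omega+\epsilon)^{-2}1_U$ satisfies $J(\rho)>\int\rho\,\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $u=\Phi(\cdot,s)1_{B(x)}$. By Lemma \ref{L1}(2), $u(s+1)\ge c$ on $B_R(x)$. For $t\ge s+1$, the same lemma, Jensen's inequality and \eqref{ent} give
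\[
G(t+1,s,x)\ge c\int\rho_xu(t)\ge c\exp\int\rho_x\ln u(t)\ge ce^{\gamma_0(t-s)}E(t,s,x).
\]
For time intervals of length at most $2$, the claim follows from Lemma \ref{L1}(1).

(2) Let $w=(\omega+\epsilon)^{-1}1_U$, with $\epsilon$ so small that $\kappa_0\int w>1$. By the Cauchy--Schwarz inequality, for every admissible $v$,
\[
\int w^2\frac{\K v}v\ge\kappa_0\int_U\frac{w^2}v\int_Uv\ge\kappa_0\Big(\int w\Big)^2 .
\]
The right side does not depend on $v$, and it exceeds $\int w\ge\int w^2\omega$. Divide by $\int w^2$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We treat \eqref{lin} and \eqref{kpp} together, the former being the case $f\equiv a$. We begin with a consequence of the Harnack inequality.

\begin{lemma}\label{L4}
Let $u$ be a solution in one of the classes of Theorem \ref{T1}. Fix $x$ and put $b(\tau)=f(\tau,x,u(\tau,x))$. If $u(\tau,x)\le C_1\inf_{B(x)}u(\tau+1,\cdot)$ for all $\tau\ge s$, then
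\[
e^{\int_\tau^tb}\,u(\tau,x)\le Ce^{-\delta_1(t-\tau)}u(t,x)\qquad\forall\,t\ge\tau\ge s,
\]
with $C,\delta_1>0$ independent of $u$, $s$ and $x$.
\end{lemma}

\begin{proof}
Since $\int_{B(x)}\kappa(y-x)\,dy\ge c$, the assumption gives $\K u(\tau+1,x)\ge cu(\tau,x)$. The function $v(\tau)=e^{-\int_s^\tau b}u(\tau,x)$ is therefore nondecreasing and satisfies $v'(\tau+1)\ge cv(\tau)$. Hence $v(\tau+2)\ge(1+c)v(\tau)$, and the claim follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In Steps 1 and 2 we assume (1) and prove (2) and (3). Let $L$ be the Lipschitz constant of $f$ in $u$ on $[0,K]$, with $L=0$ for \eqref{lin}. By (1) there are $c,\delta>0$ such that $G(t,s,x)\ge ce^{3\delta(t-s)}E(t,s,x)$ for all $t\ge s$ and all $x$. Fix $x$ and write $m(\tau)=m(\tau,x)$.

\smallskip
\noindent{\bf Step 1.} We find $\eta>0$, with $\eta=\infty$ for \eqref{lin}, such that
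\begin{equation}\label{grow}
m\le\eta\ \text{ on }[\tau,\tau']\quad\Longrightarrow\quad m(\tau')\ge ce^{\delta(\tau'-\tau)}E(\tau',\tau,x)\,m(\tau).
\end{equation}

By Lemma \ref{L1}(2), $u(\sigma+1)\ge c_0m(\sigma)1_{B(x)}$ for some $c_0>0$. Choose $T>1$, independent of $\sigma$ and $x$, such that
\[
c_0G(\sigma+T,\sigma+1,x)\ge e^{2\delta T}E(\sigma+T,\sigma,x).
\]
For $\sigma+1\le t\le\sigma+T$ put
\[
v(t)=c_0m(\sigma)e^{-\delta(t-\sigma-1)}\Phi(t,\sigma+1)1_{B(x)} .
\]
For \eqref{lin} we have $u\ge v$ at once. For \eqref{kpp}, note that $v\le C_Tm(\sigma)$, and choose $\eta$ with $LC_T\eta\le\delta$. If $m(\sigma)\le\eta$, then
\[
v_t\le\K v+av-Lv^2,\qquad u_t\ge\K u+au-Lu^2 .
\]
So $z=u-v$ satisfies $z_t\ge\K z+(a-L(u+v))z$ and $z(\sigma+1)\ge0$, and again $u\ge v$. In both cases, integrating over $B(x)$ gives
\[
m(\sigma+T)\ge e^{\delta T}E(\sigma+T,\sigma,x)m(\sigma).
\]
Iterating this, and using Lemma \ref{L1}(1) on the remaining interval of length less than $T$, we obtain \eqref{grow}.

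\smallskip
\noindent{\bf Step 2.} We prove \eqref{HI}. Let $I=\inf_{B(x)}u(t+1,\cdot)$. By Lemma \ref{L1}(2), $m\le CI$ on $[t,t+\frac12]$. If $m\ge\eta$ somewhere on this interval, then $u(t,x)\le K\le CI$ and we are done.

Otherwise, let $\tau_0$ be the last time in $[s,t]$ at which $m\ge\eta$, and let $\tau_0=s$ if there is no such time. Then $m\le\eta$ on $[\tau_0,t+\frac12]$, and either $m(\tau_0)=\eta$ or $\tau_0=s$. By \eqref{grow},
\begin{equation}\label{past}
E(t,\sigma,x)m(\sigma)\le Ce^{-\delta(t-\sigma)}I\qquad\text{for }\tau_0\le\sigma\le t+\tfrac12 .
\end{equation}
Since $f\le a$, Duhamel's formula, Lemma \ref{L1}(3) and \eqref{past} give
\begin{align*}
u(t,x)&\le E(t,\tau_0,x)u(\tau_0,x)+C\int_{\tau_0}^tE(t,\tau+\tfrac12,x)\,m(\tau+\tfrac12)\,d\tau\\
&\le Ce^{-\delta(t-\tau_0)}\frac{u(\tau_0,x)}{m(\tau_0)}\,I+CI .
\end{align*}
If $m(\tau_0)=\eta$, the quotient is at most $K/\eta$. Otherwise $\tau_0=s$. In both cases \eqref{HI} follows.

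\smallskip
\noindent{\bf Step 3.} We show that each of (2) and (3) implies (1). Fix $s$ and $x$, and let $u=\Phi(\cdot,s)u_0$ with $u_0(y)=(1-|y-x|)^+$. The quotient $u_0(x)/\int_{B(x)}u_0$ is bounded uniformly in $x$. So (2) gives
\begin{equation}\label{bump}
u(t,x)\le C\inf_{B(x)}u(t+1,\cdot)\qquad\forall\,t\ge s.
\end{equation}
Under (3), apply \eqref{HI} with $K=1$ to the solution $u_\epsilon$ of \eqref{kpp} with datum $\epsilon u_0$. On bounded time intervals, comparison gives $(1-O(\epsilon))\epsilon u\le u_\epsilon\le\epsilon u$. Letting $\epsilon\to0$ we obtain \eqref{bump} again. Now Lemma \ref{L4}, \eqref{bump} and $u_0\le1_{B(x)}$ on $D$ yield
\[
E(t,s,x)\le Ce^{-\delta_1(t-s)}u(t,x)\le Ce^{-\delta_1(t-s)}G(t+1,s,x).
\]
Hence $\gamma(a)\ge\delta_1$.

\smallskip
\noindent{\bf Step 4.} Let $u$ be a positive entire solution. For $z\in\bar D$ and $x\in B_{1/2}(z)$ we have $B_{1/2}(z)\subset B(x)$. Therefore
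\[
\int_{B_{1/2}(z)}\frac{u(s,x)}{m(s,x)}\,dx\le1\qquad\forall\,s .
\]
By Fatou's lemma, $\liminf_{j\to\infty}u(-j,x)/m(-j,x)<\infty$ for a.e.\ $x$. For such $x$, letting $s\to-\infty$ along a suitable sequence in \eqref{HI} gives \eqref{HE}. By continuity, \eqref{HE} holds for every $x\in\bar D$.

\smallskip
\noindent{\bf Step 5.} Finally we prove the gradient estimate. Fix $x,y$ with $|x-y|\le1$. Let $z(\tau)=(u(\tau,x)-u(\tau,y))^+$, and let $b$ be as in Lemma \ref{L4}. Where $z>0$,
\[
z'=\K u(\tau,x)-\K u(\tau,y)+bz+u(\tau,y)\big[f(\tau,x,u(\tau,x))-f(\tau,y,u(\tau,y))\big].
\]
There $u(\tau,y)<u(\tau,x)$, and the bracket is at most $C|x-y|$ because $f$ is nonincreasing in $u$. By Lemma \ref{L1}, we get $z'\le bz+C|x-y|u(\tau+1,x)$ for a.e.\ $\tau$. Hence
\[
z(t)\le e^{\int_s^tb}u(s,x)+C|x-y|\int_s^te^{\int_{\tau+1}^{t+1}b}\,u(\tau+1,x)\,d\tau .
\]
By \eqref{HE} and Lemma \ref{L4}, the first term tends to $0$ as $s\to-\infty$, and the integral is at most $Cu(t+1,x)$. Thus $u(t,x)-u(t,y)\le C|x-y|u(t+1,x)$ whenever $|x-y|\le1$, which proves the claim.
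\end{proof}

\section{Proof of Theorem \ref{T2}}

We first check the properties of $\mathcal T$ for $N\ge3$. Write $|x|^{-1}=w_1+w_2$, where $w_1\in L^2$ and $w_2$ is bounded and tends to $0$ at infinity. Since $\kappa\in L^2\cap L^\infty$, the operators $w_1\K$, $\K w_1$ and $w_1\K w_1$ are Hilbert--Schmidt. The operator $w_2\K w_2$ is a norm limit of Hilbert--Schmidt operators. So $\mathcal T$ is compact, and $|x|^{-1}\K$ and $\K|x|^{-1}$ are bounded. Also $\mathcal T1_U\ge c1_U$ for a small ball $U$, so $r(\mathcal T)>0$.

\begin{proof}[Proof of Theorem \ref{T2}]
We begin with (3). Apply Lemma \ref{L3}(2) on a small ball $U$ centered at $0$. The resulting density $\rho$ is even, so
\[
\int\rho(h)a(t,x+h)\,dh\ge a(t,x)-\int\rho\,\omega .
\]
On $\R^N$ the functional $J$ is translation invariant. Lemma \ref{L3}(1) with $\rho_x=\rho(\cdot-x)$ gives $\gamma(a)\ge J(\rho)-\int\rho\,\omega>0$.

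\smallskip
(1) For $N\le2$, apply the preceding argument with $\omega(h)=\frac M2|h|^2$. Let $N\ge3$ and $M<2r(\mathcal T)$. Put $\Omega=\{1/n<|x|<n\}$. As $n\to\infty$, $1_\Omega\mathcal T1_\Omega\to\mathcal T$ in norm, and the spectral radius is continuous on compact operators. So we can fix $n$ such that $r_n=r(1_\Omega\mathcal T1_\Omega)>M/2$. The Krein--Rutman theorem gives continuous functions $\varphi,\psi$ on $\bar\Omega$, positive because $\Omega$ is connected and $\kappa(0)>0$, such that
\[
\int_\Omega\kappa(y-x)\varphi(y)\,dy=r_n|x|^2\varphi(x),\qquad
\int_\Omega\kappa(y-x)\psi(x)\,dx=r_n|y|^2\psi(y).
\]
Normalize them so that $\rho=\varphi\psi1_\Omega$ is a probability density. The function $q(x,y)=\psi(x)\kappa(y-x)\varphi(y)$ on $\Omega\times\Omega$ has both marginals equal to $r_n|x|^2\rho(x)$. For admissible $v$, put $\zeta=\ln(v/\varphi)$. Using $e^\xi\ge1+\xi$ and the equality of the marginals, we find
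\[
\int\rho\,\frac{\K v}v\ge\iint q(x,y)e^{\zeta(y)-\zeta(x)}\,dx\,dy\ge\iint q=r_n\int|x|^2\rho\ge r_n\Var\rho,
\]
where $\Var\rho=\min_\xi\int|x-\xi|^2\rho>0$. Thus $J(\rho)\ge r_n\Var\rho$.

Now translate $\rho$ so that it has mean zero. This changes neither $J(\rho)$ nor $\Var\rho$. For $a\in\mathcal A_M$, Jensen's inequality for the convex function $h\mapsto a(t,x+h)+\frac M2|h|^2$ gives
\[
\int\rho(h)a(t,x+h)\,dh\ge a(t,x)-\frac M2\Var\rho .
\]
By Lemma \ref{L3}(1), $\gamma(a)\ge(r_n-M/2)\Var\rho>0$.

\smallskip
(2) Let $\chi_R$ be smooth, concave and nondecreasing on $[0,\infty)$, with $\chi_R(\xi)=\xi$ for $\xi\le R^2$ and $\chi_R$ constant for large $\xi$. Put $a(x)=-\frac M2\chi_R(|x|^2)$. Since $\chi_R'\le1$ and $\chi_R''\le0$, we have $a\in\mathcal A_M$.

The function $w=(-a)^{-1/2}$ differs from $(2/M)^{1/2}|x|^{-1}$ by $O(1/R)$ in the sup norm. Hence $w\K w\to\frac2M\mathcal T$ in norm as $R\to\infty$. The limit has spectral radius $M^*/M<1$. By upper semicontinuity of the spectral radius, we can fix $R$ with $r(w\K w)<1$.

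Expand $\Phi(t,0)$ by iterating \eqref{Du}, and integrate the nonnegative terms in $t$. With $g=w1_{B(0)}\in L^2$, we obtain
\[
\int_0^\infty G(t,0,0)\,dt=\sum_{j\ge0}\big(g,(w\K w)^jg\big)_{L^2}<\infty .
\]
By Lemma \ref{L1}(1), it follows that $G(t,0,0)\to0$. Since $E(t,0,0)=1$, we get $\gamma(a)=0$. For the solution in the statement, $u(t,0)\ge E(t,0,0)=1$ and $m(t,0)\le G(t,0,0)$.

\smallskip
It remains to treat the other habitats. The proofs of (1) and (3) did not use \eqref{ker}. For periodic $a$, the function $\Phi(t,s)1$ is the same on $\R^N$ and on the torus, and on $\R^N$ we have $G(t,s,x)\le|B(x)|\max\Phi(t,s)1$. By \eqref{gap0}, the gap on the torus is at least the gap on $\R^N$.

On a bounded interval, let $\Lambda>0$ be a Lipschitz constant of $a$ in $x$. For a fixed small $r$, each $x\in\bar D$ is an endpoint of an interval $U\subset D$ of length $r$. Lemma \ref{L3}(2) with $\omega(y)=\Lambda|y-x|$ gives densities $\rho_x$ for which $J(\rho_x)-\int\rho_x\omega$ has a positive lower bound independent of $x$. Lemma \ref{L3}(1) then applies.
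\end{proof}

\section{Proof of Theorem \ref{T3}}

In this section and the next two, $D$ is a compact habitat. We first prove a contraction estimate.

\begin{lemma}\label{L5}
Let $u$ be a positive solution of \eqref{lin} on $[s,\infty)$ with $\max u(t)\le C_0\min u(t)$ for all $t$, and let $v$ be any solution on $[s,\infty)$. Then the intervals $[\min(v/u)(t),\max(v/u)(t)]$ are nested, and their lengths satisfy
\[
\osc(v/u)(t)\le Ce^{-\beta(t-s)}\osc(v/u)(s).
\]
The constants $C,\beta>0$ depend only on $C_0$, $\kappa$, $D$ and $\|a\|$.
\end{lemma}

\begin{proof}
Nestedness is the comparison principle. Let $[\theta_1,\theta_2]$ be the interval at time $t$. The solutions $v-\theta_1u$ and $\theta_2u-v$ are nonnegative from time $t$ on, and their sum is $(\theta_2-\theta_1)u$. Apply Lemma \ref{L1}(2) to both and add the results. This gives
\[
(\theta_2-\theta_1)-\osc(v/u)(t+1)\ge c\,(\theta_2-\theta_1)\frac{\int_Du(t)}{\max u(t+1)} .
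\]
The last quotient is bounded below, since $\max u(t+1)\le C\max u(t)\le C\min u(t)$. So the oscillation contracts by a fixed factor in unit time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1)$\Rightarrow$(2). Let $u_s=\Phi(\cdot,s)1$. For $t\ge s+1$, we use in turn \eqref{HI}, the inequality $\frac d{dt}\int_Du_s\le C\int_Du_s$, and Lemma \ref{L1}(2), to get
\begin{equation}\label{ratio}
\max u_s(t)\le C\int_Du_s(t+1)\le C\int_Du_s(t-1)\le C_0\min u_s(t).
\end{equation}
After enlarging $C_0$, the bound $\max u_s(t)\le C_0\min u_s(t)$ holds for all $t\ge s$.

Let $s'<s\le t_0\le 0$. By Lemma \ref{L5}, the ratio of the supremum to the infimum of $u_{s'}/u_s$ on $[t_0,\infty)\times\bar D$ is at most $1+Ce^{-\beta(t_0-s)}$. Therefore $u_s/\int_Du_s(0)$ converges as $s\to-\infty$, uniformly on bounded time intervals. The limit $\phi$ is a positive entire solution with $\max\phi(t)\le C_0\min\phi(t)$.

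\smallskip
(2)$\Rightarrow$(3). By Lemma \ref{L5}, $\Phi(t,s)u_0/\phi(t)$ converges uniformly to a constant $\ell_s(u_0)$ as $t\to\infty$. The functional $\ell_s$ is linear and positive. Since $\osc(u_0/\phi(s))\le C\|u_0\|/\|\phi(s)\|$, the same lemma gives \eqref{ES}.

\smallskip
(3)$\Rightarrow$(1). Fix $t>s$, and choose distinct points $x_j\in D$ that converge to a maximum point of $E(t,s,\cdot)$ and differ from it. Choose $e_j\in X$ with disjoint supports, $0\le e_j\le1$ and $e_j(x_j)=1$. Then $\sum_j\ell_s(e_j)\le\ell_s(1)$, so $\ell_s(e_j)\to0$. Also $\|\Phi(t,s)e_j\|\ge E(t,s,x_j)$. Letting $j\to\infty$ in \eqref{ES}, we find
\[
\max_xE(t,s,x)\le Ce^{-\beta(t-s)}\frac{\|\phi(t)\|}{\|\phi(s)\|}\le Ce^{-\beta(t-s)}\|\Phi(t,s)\| .
\]
By \eqref{gap0}, $\gamma(a)\ge\beta$.

\smallskip
Next we prove uniqueness. Let $v$ be a positive entire solution. By \eqref{HE} and the argument for \eqref{ratio}, $\max v(t)\le C\min v(t)$ for all $t$. Lemma \ref{L5} then gives
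\[
\osc(v/\phi)(t)\le Ce^{-\beta(t-s)}\min(v/\phi)(s)\le Ce^{-\beta(t-s)}\min(v/\phi)(t).
\]
Letting $s\to-\infty$ shows that $v/\phi$ is constant.

Openness follows from $|\gamma(a)-\gamma(b)|\le2\|a-b\|$, which holds by comparison. To prove analyticity, let $Y$ be the space of bounded continuous maps $q:\R\to X$ with $\int_Dq(t)=0$, and let $Y^1=\{q\in Y:q_t\in Y\}$. For $q\in Y^1$ and $b\in\X$, put $P=p+q$ and
\[
F(q,b)=P_t-\K P-bP+P\int_D(\K P+bP).
\]
This is a continuous polynomial map from $Y^1\times\X$ to $Y$. Since $\mu=\int_D(\K p+ap)$, we have $F(0,a)=0$ and
\[
D_qF(0,a)q=q_t-(\K+a-\mu)q+p\int_D(\K q+aq).
\]
Let $\Pi_tv=v-p(t)\int_Dv$. Direct differentiation shows that the evolution operator of the equation $D_qF(0,a)q=0$, on functions of integral zero, is
\[
\Psi(t,s)=e^{-\int_s^t\mu}\,\Pi_t\Phi(t,s).
\]
Since $\Pi_t\phi(t)=0$, \eqref{ES} gives $\|\Psi(t,s)\|\le Ce^{-\beta(t-s)}$. Hence $D_qF(0,a):Y^1\to Y$ is invertible, with inverse $h\mapsto\int_{-\infty}^t\Psi(t,s)h(s)\,ds$.

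The analytic implicit function theorem gives a solution $q(b)$ of $F(q,b)=0$ that is analytic in $b$ near $a$. For such $b$, the function $P=p+q(b)$ is bounded away from zero. With $\mu_b=\int_D(\K P+bP)$, the function $P\exp\int_0^t\mu_b$ is a positive entire solution for the coefficient $b$. By uniqueness, $(P,\mu_b)$ is the pair $(p,\mu)$ belonging to $b$.
\end{proof}

\section{Proof of Theorem \ref{T4}}

We need a condition under which the gap closes.

\begin{lemma}\label{L6}
Let $x_0\in\bar D$. Suppose that there is a bounded integrable function $k$ on $[0,\infty)$ with
\[
\int_DE(s+T,s,x)\,dx\le k(T)E(s+T,s,x_0)\qquad\forall\,s\in\R,\ T\ge0 .
\]
Then $\gamma(a)=0$ at all small dispersal rates $d$.
\end{lemma}

\begin{proof}
Let $n(t)=E(t,0,x_0)^{-1}\int_D\Phi(t,0)1$. Integrating \eqref{Du} over $D$ gives
\[
n(t)\le k(t)+d\|\kappa\|_\infty\int_0^tk(t-\tau)n(\tau)\,d\tau .
\]
If $d\|\kappa\|_\infty\int k<1$, then $n$ is bounded. Since $G(t,0,x_0)/E(t,0,x_0)\le n(t)$, the gap is zero.
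\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(1) Let $\phi$ be a principal eigenfunction. The function $\inf_t\phi(t,\cdot)$ is continuous, so its integral is positive. Lemma \ref{L1}(2), applied to the solution $e^{\lambda t}\phi$, gives $\inf\phi>0$. Thus condition (2) of Theorem \ref{T3} holds, and $\lambda_{PL}(a)>\max\hat a$ by \eqref{apgap}. By comparison, $e^{-\lambda t}\|\Phi(t,0)\|$ lies between two positive constants for $t\ge0$. This gives $\lambda=\lambda_{PL}(a)$ and the second condition in \eqref{crit}. Uniqueness follows from Theorem \ref{T3}.

Conversely, suppose that $\lambda_{PL}(a)>\max\hat a$. The closure of the set of time translates of $a$ is compact in $\X$. The gap is continuous and translation invariant, so it is positive on this set. By Theorem \ref{T3}, the map $a\mapsto(p,\mu)$ is continuous there and commutes with time translations. Hence $p$ and $\mu$ are almost periodic, with frequency modules contained in that of $a$ \cite[Theorem 4.5]{Fi}. Since $p$ lies between two positive constants, comparison gives
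\[
\ln\|\Phi(t,0)\|=\int_0^t\mu+O(1)\qquad\text{for }t\ge0 .
\]
So $\mu$ has mean $\lambda_{PL}(a)$. The second condition in \eqref{crit} says that $W(t)=\int_0^t(\mu-\lambda_{PL}(a))$ is bounded for $t\ge0$. It is then bounded on $\R$, by the almost periodicity of $\mu$. By Bohr's theorem, a bounded primitive of an almost periodic function is almost periodic and has the same nonzero frequencies \cite[Chapter 5]{Fi}. Thus $pe^W$ is a principal eigenfunction with the stated properties.

\smallskip
(2) Let $\omega=\max\hat a-\hat a$. By compactness, there is a set $U\subset D$ of arbitrarily small diameter with $\int_U1/\omega=\infty$. Take $\rho$ from Lemma \ref{L3}(2), and integrate \eqref{ent} for $u=\Phi(\cdot,0)1$. We obtain
\[
\lambda_{PL}(a)\ge J(\rho)+\int\rho\,\hat a>\max\hat a .
\]

(3) Suppose that $\lambda_{PL}(a)>\max\hat a$. The map $\theta\mapsto a_\theta=V(\theta+\nu\,\cdot,\cdot)$ is smooth from $\R^n/\Z^n$ to $\X$, and each $a_\theta$ is a limit of translates of $a$. Let $Q(\theta)$ be the value at $t=0$ of the function $\mu$ belonging to $a_\theta$. By Theorem \ref{T3}, $Q$ is smooth and $\mu(t)=Q(\nu t)$. The Fourier coefficients of $Q$ decay faster than any power, so the Diophantine condition implies that $W$ is bounded. By the proof of (1), a principal eigenfunction exists. The converse is part of (1).

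If \eqref{int} holds, then by (2) a principal eigenfunction exists at every rate. Suppose that the integral in \eqref{int} is finite. The same Fourier series argument, applied to $V$, shows that $\int_s^t(a(\tau,x)-\hat a(x))\,d\tau$ is bounded uniformly in $s,t,x$. So Lemma \ref{L6} applies at a maximum point $x_0$ of $\hat a$, with $k(T)=C\int_De^{-\omega(x)T}\,dx$. Hence there is no principal eigenfunction at small rates.

\smallskip
(4) The set $\{\gamma>0\}$ is open. For $\epsilon>0$, the coefficient $a-\hat a+\min\{\hat a,\max\hat a-\epsilon\}$ is within $\epsilon$ of $a$, and its time average is maximal on a set of positive measure. By (2), its gap is positive. So the set is dense.

Let $F_j$ be the set on which the supremum in \eqref{crit} is at most $j$. It is closed, since $\Phi(t,0)$ and $\lambda_{PL}$ are continuous in $a$. Adding $\epsilon\cos\xi t$ to $a$ leaves $\lambda_{PL}$ unchanged and adds $\epsilon\xi^{-1}\sin\xi t$ to $\ln\|\Phi(t,0)\|$. If $a\in F_j$ and we choose $\xi\in\mathcal M$ with $0<\xi<\epsilon/(2j)$, the new coefficient is not in $F_j$. So each $F_j$ has empty interior. By (1), every coefficient with a principal eigenfunction lies in $\bigcup_jF_j$.
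\end{proof}

\section{Proof of Theorem \ref{T5}}

\begin{proof}[Proof of Theorem \ref{T5}]
Near $x_0$, the functions $\nabla_xa$ and $D_x^2a$ are uniform limits of difference quotients. They are therefore almost periodic, with means $\nabla\hat a$ and $D^2\hat a$. In particular $S(s,T)/T\to0$ uniformly in $s$. Put
\[
H(s,T,x)=\ln\frac{E(s+T,s,x)}{E(s+T,s,x_0)} .
\]
By Taylor's formula and the uniform convergence of time averages, there are $r,c_1,C_1,T_0>0$ such that, for $T\ge T_0$ and all $s$,
\begin{equation}\label{taylor}
-C_1T|h|^2\le H(s,T,x_0+h)-S(s,T)\cdot h\le-c_1T|h|^2\qquad\text{if }|h|\le r,
\end{equation}
and $H(s,T,x)\le-c_1T$ if $|x-x_0|\ge r$.

\smallskip
(1) Computing the Gaussian integral, we obtain for $T\ge T_0$
\[
\int_De^{H(s,T,x)}\,dx\le CT^{-N/2}\exp\frac{\sup_s|S(s,T)|^2}{4c_1T}+Ce^{-c_1T}=T^{-N/2+o(1)} .
\]
The left side is bounded for $T\le T_0$. Since $N\ge3$, Lemma \ref{L6} applies.

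\smallskip
(2) For large $T$, the ball of radius $T^{-1/2}$ about $h=S(s,T)/(2C_1T)$ lies in $\{|h|\le r\}$. Integrating the lower bound in \eqref{taylor} over this ball gives
\[
\int_De^{H(s,T,x)}\,dx\ge cT^{-N/2}\exp\frac{|S(s,T)|^2}{4C_1T}.
\]
Let $n(t)=\int_D\Phi(t,0)1$. By Lemma \ref{L1}(2), $n(s+T)\ge c\,n(s-1)\int_DE(s+T,s,x)\,dx$ for $s\ge1$. Therefore
\[
\ln n(s+T)-\ln n(s-1)\ge\int_s^{s+T}a(t,x_0)\,dt+\frac{|S(s,T)|^2}{4C_1T}-\frac N2\ln T-C .
\]
Average over $s\in[1,R]$ and let $R\to\infty$. The left side telescopes, and $n(t)\le|D|\,\|\Phi(t,0)\|$, so its upper limit is at most $(T+1)\lambda_{PL}(a)$. Hence
\[
(T+1)\big(\lambda_{PL}(a)-\max\hat a\big)\ge\frac{\langle|S(\cdot,T)|^2\rangle}{4C_1T}-\frac N2\ln T-C .
\]
The constant $C$ depends on the dispersal rate but not on $T$. By assumption, the right side is positive for some large $T$. So $\gamma(a)>0$ by \eqref{apgap}.
\end{proof}

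\begin{proof}[Proof of Corollary \ref{C1}]
Here $\hat a=\sum_j\cos x_j$ and $x_0=0$. If $\beta(\alpha)<2\sigma$, then
\[
|S(s,T)|\le\sum_ke^{-\sigma|k|}\min\Big\{T,\frac2{|\nu_k|}\Big\}\le\sqrt{2T}\sum_ke^{-\sigma|k|}|\nu_k|^{-1/2}\le C\sqrt T,
\]
and Theorem \ref{T5}(1) applies. If $\beta(\alpha)>2\sigma$, take $T=\pi/|\nu_k|$. Parseval's identity gives $\langle|S(\cdot,T)|^2\rangle\ge4e^{-2\sigma|k|}\nu_k^{-2}$, and so
\[
\frac{\langle|S(\cdot,T)|^2\rangle}{T\ln T}\ge\frac{4e^{-2\sigma|k|}}{\pi|\nu_k|\ln(\pi/|\nu_k|)} .
\]
The right side tends to infinity along a sequence of $k$ realizing $\beta(\alpha)$, so Theorem \ref{T5}(2) applies. In both cases the conclusion follows from Theorem \ref{T3}.
\end{proof}

\end{document}
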